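# Guessing models imply Shelah's Strong Hypothesis: a proof without pcf theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambie-Hanson and Stejskalová proved that a weak form of the guessing model property at a regular cardinal $\kappa\ge\omega_2$ implies Shelah's Strong Hypothesis above $\kappa$. We give a short, self-contained proof. We show directly that, for every singular $\lambda>\kappa$, there are $\lambda^+$ sets of size less than $\lambda$ such that every subset of $\lambda$ of size less than $\lambda$ is included in one of them. A single stabilization lemma handles both countable and uncountable cofinality. The only prerequisites are basic facts about clubs, Fodor's lemma, and elementary submodels.

## 1. Introduction

### The theorem

Write $[A]^{<\mu}$ for the family of subsets of $A$ of size less than $\mu$, ordered by inclusion. Throughout, $\kappa\ge\omega_2$ is regular.

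We recall the definitions from [LS]. Let $\lambda>\kappa$ be singular, let $H=H(\lambda^{++})$, and let $M\in[H]^{<\kappa}$. The set $M$ need not be an elementary submodel.

- $M$ is *$(\omega_1,\lambda)$-internally unbounded* if, whenever $a\subseteq M$ is countable and included in some element of $M$, there is $w\in M$ with $a\subseteq w$ and $|w|<\lambda$. The set of all such $M$ is $\mathcal Y_\lambda$.
- For $x\in M$, a set $d\subseteq x$ is *$(\kappa,M)$-approximated* if for every $z\in M\cap[x]^{<\kappa}$ there is $e\in M$ with $d\cap z=e\cap z$.
- For $S\subseteq[H]^{<\kappa}$, the pair $(M,x)$ is *almost guessed by $S$* if $x\in M$ and, for every $(\kappa,M)$-approximated $d\subseteq x$, there are $N\in S$ and $e\in N$ with $x\in N\subseteq M$ and $e\cap N=d\cap N$.
- A *strong club* is a cofinal subset of $[H]^{<\kappa}$ that is closed under unions of fewer than $\kappa$ members.
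- $\mathsf{wAGP}_{\mathcal Y_\lambda}(\kappa,\kappa,\lambda^{++})$ says that, for every cofinal $S\subseteq[H]^{<\kappa}$ and every $x\in H$, each strong club contains an $M\in\mathcal Y_\lambda$ such that $(M,x)$ is almost guessed by $S$.

The pseudopower $\operatorname{pp}(\lambda)$ is the supremum of the cofinalities of the ultraproducts $\prod a/U$. Here $a$ is a cofinal subset of $\lambda$ consisting of $\operatorname{cf}\lambda$ regular cardinals, and $U$ is an ultrafilter on $a$ containing no bounded set. *Shelah's Strong Hypothesis (SSH) above $\kappa$* says that $\operatorname{pp}(\lambda)=\lambda^+$ for all singular $\lambda>\kappa$.

Our subject is the main theorem of [LS].

**Theorem A** (Lambie-Hanson and Stejskalová). *If $\mathsf{wAGP}_{\mathcal Y_\lambda}(\kappa,\kappa,\lambda^{++})$ holds for every singular $\lambda>\kappa$ of countable cofinality, then SSH holds above $\kappa$.*

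### Previous work

Viale [V] and Krueger [K] showed that the full guessing model property implies the Singular Cardinals Hypothesis (SCH). Theorem A weakens their hypothesis and strengthens their conclusion. Its proof in [LS] has six steps.

1. It quotes the existence of uniform, transitive covering matrices from Sharon and Viale [SV].
2. It quotes Shelah's club guessing theorem and derives a coherence lemma for these matrices [LS, Lemma 4.6]. The derivation uses transitivity and two pigeonhole refinements to extract a long nested sequence of columns.
3. It uses guessing to obtain Viale's covering property [LS, Theorem 4.12].
4. It computes the cofinalities of products of regular cardinals modulo bounded sets, using a matrix fitted to each product [LS, Theorem 4.19].
5. It quotes a representation theorem of pcf theory: if $\operatorname{pp}(\lambda)>\lambda^+$, then some such product has cofinality $\lambda^{++}$ [M, Observation 4.4].
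6. It quotes Shelah's analogue of Silver's theorem for pseudopowers to handle uncountable cofinality [S1, II, Claim 2.4].

This is the simplest earlier proof that I know. Lambie-Hanson's later derivation of SSH from a narrow system property [L] changes step 3 and imports the other steps. Adkisson's variant [A] rests on that derivation.

### What is new

For an infinite cardinal $\mu$, consider the statement
$$\mathrm{Cov}(\mu):\qquad [\mu]^{<\mu}\text{ has a cofinal subfamily of size at most }\mu^+.$$
We prove the following by induction on $\lambda$.

**Theorem 1.** *Under the hypothesis of Theorem A, $\mathrm{Cov}(\lambda)$ holds for every cardinal $\lambda\ge\kappa$.*

The resulting proof of Theorem A is simpler in three ways.

- **No representation theorem.** $\mathrm{Cov}(\lambda)$ gives $\operatorname{pp}(\lambda)=\lambda^+$ straight from the definition (Section 2). This replaces steps 4 and 5.
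- **A short proof of coherence.** We take unions of columns instead of extracting nested columns (Lemma 3). The unions increase automatically, so transitivity and both refinements disappear.
- **No quoted Silver theorem.** We add to each column of the matrix the first ordinals missing from earlier columns. Uncountable cofinality then follows from the same Lemma 3 and one application of Fodor's lemma (Section 5). This replaces step 6.

The contribution is the proof. The close relation between SSH and covering numbers is already known through pcf theory [S1, S2].

Several ideas are inherited. Guessing a column of a matrix is Viale's idea [V], and our matrix is a variant of the one in [SV]. Lemma 3 is our version of the coherence lemma of [LS]. Its proof follows the pattern of Shelah's club guessing arguments (see [AM, §2]). Section 5 uses pressing down as in the Baumgartner–Prikry proof of Silver's theorem [BP]. No result from these sources is assumed below.

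## 2. Theorem 1 implies Theorem A

Let $\lambda>\kappa$ be singular, let $\mathcal F$ witness $\mathrm{Cov}(\lambda)$, and let $a,U$ be as in the definition of $\operatorname{pp}(\lambda)$. For $Y\in\mathcal F$, define $g_Y\in\prod a$ by $g_Y(\mu)=\sup(Y\cap\mu)$ if $\mu>|Y|$, and $g_Y(\mu)=0$ otherwise.

The range of any $f\in\prod a$ is included in some $Y\in\mathcal F$, and then $f(\mu)\le g_Y(\mu)$ for all $\mu\in a$ above $|Y|$. Hence $\operatorname{cf}(\prod a/U)\le\lambda^+$.

Conversely, any family of fewer than $\lambda$ members of $\prod a$ has a strict pointwise bound on a tail of $a$. So $\operatorname{cf}(\prod a/U)$ is a regular cardinal that is at least $\lambda$, hence at least $\lambda^+$. Thus $\operatorname{pp}(\lambda)=\lambda^+$. ∎

SCH above $\kappa$ is also immediate: if $\lambda$ is a strong limit, then $2^\lambda=\lambda^{\operatorname{cf}\lambda}\le\sum_{Y\in\mathcal F}2^{|Y|}\le\lambda^+$.

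It remains to prove Theorem 1. If $\lambda$ is regular, the ordinals below $\lambda$ witness $\mathrm{Cov}(\lambda)$. So **from now on $\lambda>\kappa$ is singular, and we assume $\mathrm{Cov}(\mu)$ for all cardinals $\mu$ with $\kappa\le\mu<\lambda$.**

## 3. Stable ordinals

Let $\theta=\operatorname{cf}\lambda$. Fix a continuous increasing sequence of cardinals $\langle\lambda_i:i<\theta\rangle$ cofinal in $\lambda$, with $\lambda_0\ge\kappa+\theta$. "For large $i$" means for all sufficiently large $i<\theta$.

For $0<\beta<\lambda^+$, fix a surjection $p_\beta:\lambda\to\beta$. When $\beta$ is a limit we have $\operatorname{cf}\beta<\lambda$, and we choose $p_\beta$ so that the image $p_\beta[\operatorname{cf}\beta]$ is a club in $\beta$.

Define sets $D^i_\beta\subseteq\lambda^+$, for $i<\theta$ and $\beta<\lambda^+$, by recursion on $\beta$. Put $D^i_0=\emptyset$ and
$$
D^i_\beta=\bigcup_{\alpha\in p_\beta[\lambda_i]}\Bigl(\{\alpha\}\cup D^i_\alpha\cup\{m^j_\alpha:j<\theta\}\Bigr),
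$$
where $m^j_\alpha$ is the least ordinal not in $D^j_\alpha$. Of the following properties, (D1) follows by induction on $\beta$, and the others can be read off the definition.

- **(D1)** For fixed $\beta$, the sets $D^i_\beta$ increase continuously with $i$, satisfy $|D^i_\beta|\le\lambda_i$, and together cover $\beta$.
- **(D2)** If $\alpha\le\beta$, then $D^i_\alpha\subseteq D^i_\beta$ for large $i$.
- **(D3)** If $\beta$ is a limit, there is a club $C\subseteq\beta$ such that $\bigcup_{\alpha\in C}D^i_\alpha\subseteq D^i_\beta$ for large $i$.
- **(D4)** For each $\beta$, we have $m^i_\beta\in D^i_{\beta+1}\setminus D^i_\beta$ for large $i$.

Call $\gamma<\lambda^+$ **stable for** $X\subseteq\lambda^+$ if, for every $\beta<\lambda^+$,
$$X\cap D^i_\beta\subseteq D^i_\gamma\quad\text{for large }i.$$
In that case, by (D2), every $\delta$ with $\gamma\le\delta<\lambda^+$ is also stable for $X$, and
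$$X\cap D^i_\delta=X\cap D^i_\gamma\quad\text{for large }i.\tag{1}$$

To find stable ordinals we need a weak form of Shelah's club guessing [S1]. We include its standard proof.

**Lemma 2.** *Let $\rho$ be regular and uncountable, and let $\nu=\rho^{++}$. There is a family $\mathcal G$ of at most $\nu$ subsets of $\nu$, each of size $\rho$, such that every club in $\nu$ includes a member of $\mathcal G$.*

*Proof.* For each $\delta<\nu$ of cofinality $\rho$, fix a club $C_\delta\subseteq\delta$ of size $\rho$. For a club $E\subseteq\nu$, let $\mathcal G(E)$ consist of those sets $C_\delta\cap E$ that have size $\rho$.

If no $\mathcal G(E)$ works, choose decreasing clubs $E_\zeta$, for $\zeta<\rho^+$, so that $E_{\zeta+1}$ includes no member of $\mathcal G(E_\zeta)$. Let $\delta$ be a limit point of the club $\bigcap_\zeta E_\zeta$ with cofinality $\rho$. Each $C_\delta\cap E_\zeta$ is a club in $\delta$, so it belongs to $\mathcal G(E_\zeta)$. Thus $C_\delta\cap E_\zeta$ loses a point at each of $\rho^+$ steps, contradicting $|C_\delta|=\rho$. ∎

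**Lemma 3.** *Every $X\in[\lambda^+]^{<\lambda}$ has a stable ordinal.*

*Proof.* For $s,t\subseteq\theta\times X$, write $s\subseteq^*t$ if $s\setminus t\subseteq i\times X$ for some $i<\theta$. By (D2), the sets
$$t_\beta=\{(i,\alpha):i<\theta,\ \alpha\in X\cap D^i_\beta\}$$
are $\subseteq^*$-increasing in $\beta$. Call $s$ a *bound* if $t_\beta\subseteq^*s$ for all $\beta<\lambda^+$. We must show that some $t_\gamma$ is a bound.

Let $\rho=(|X|+\theta)^+$ and $\nu=\rho^{++}<\lambda$, and take $\mathcal G$ from Lemma 2. We build a continuous increasing sequence $\langle\beta_\xi:\xi\le\nu\rangle$ in $\lambda^+$, starting with $\beta_0=0$. Having reached $\beta_\xi$, put
$$s_{A,\xi}=\bigcup\{t_{\beta_\eta}:\eta\in A,\ \eta\le\xi\}\qquad(A\in\mathcal G).$$
If $s_{A,\xi}$ is not a bound, then $t_\beta\not\subseteq^*s_{A,\xi}$ for all sufficiently large $\beta<\lambda^+$. Since $|\mathcal G|<\lambda^+$, we can choose $\beta_{\xi+1}>\beta_\xi$ so that, for every $A\in\mathcal G$,
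$$t_{\beta_{\xi+1}}\subseteq^*s_{A,\xi}\quad\Longrightarrow\quad s_{A,\xi}\text{ is a bound}.\tag{2}$$

Let $\gamma=\beta_\nu$, and take a club $C\subseteq\gamma$ from (D3). The set $\{\xi<\nu:\beta_\xi\in C\}$ is a club in $\nu$, so it includes some $A\in\mathcal G$. Then $s_{A,\xi}\subseteq^*t_\gamma$ for every $\xi<\nu$.

The sets $s_{A,\xi}$ increase with $\xi$, and $|A|=\rho>|\theta\times X|$. So $s_{A,\xi}=s_{A,\eta}$ for some $\xi<\eta$ in $A$. Hence
$$t_{\beta_{\xi+1}}\subseteq^*t_{\beta_\eta}\subseteq s_{A,\eta}=s_{A,\xi}.$$
By (2), $s_{A,\xi}$ is a bound, and therefore so is $t_\gamma$. ∎

## 4. Countable cofinality

Assume $\theta=\omega$. Let $H=H(\lambda^{++})$ and $x=\omega\times\lambda^+$. For $\beta<\lambda^+$ and $n<\omega$, put
$$d_{\beta,n}=\{(i,\alpha):n\le i<\omega,\ \alpha\in D^i_\beta\}\subseteq x.$$
We will apply the guessing hypothesis to one of these sets.

**Step 1: reduction to countable sets.** Internal unboundedness applies only to countable sets included in an element of $M$, whereas approximation concerns sets of size less than $\kappa$. The induction hypothesis bridges this difference. (The proof of [LS, Theorem 4.12] applies internal unboundedness directly to a possibly uncountable union. This step lets us use the definition exactly as stated.)

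For every $Y$ with $|Y|<\lambda$, the family $[Y]^{<\kappa}$ has a cofinal subfamily of size at most $\lambda$. This follows by induction on $|Y|$. It is trivial if $|Y|<\kappa$. Otherwise, $\mathrm{Cov}(|Y|)$ gives a cofinal family of at most $\lambda$ sets $Y'\in[Y]^{<|Y|}$, and we take the union of the subfamilies already obtained for these $Y'$.

Let $\mathcal P$ be the union of such subfamilies for all $Y=D^i_\beta$. Then $\mathcal P\subseteq[\lambda^+]^{<\kappa}$ and $|\mathcal P|\le\lambda^+$, so $\mathcal P\in H$. Every $y\in[\lambda^+]^{<\kappa}$ is included in some $\beta<\lambda^+$, so $y=\bigcup_{i<\omega}(y\cap D^i_\beta)$ by (D1). Hence, for each $z\in[x]^{<\kappa}$, we can fix a countable $c(z)\subseteq\mathcal P$ with
$$z\subseteq\omega\times\bigcup c(z).$$

**Step 2: choosing $M$.** For $w\in H$ with $|w|<\lambda$, the set $X_w=\bigcup(w\cap\mathcal P)$ has size at most $|w|\cdot\kappa<\lambda$. By Lemma 3, fix $\gamma_w$ stable for $X_w$. Consider the following conditions on $M\in[H]^{<\kappa}$:

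- if $x\in M$, then $\mathcal P\in M$;
- if $z\in M\cap[x]^{<\kappa}$, then $c(z)\subseteq M$;
- if $w\in M$ and $|w|<\lambda$, then $\gamma_w\in M$ and $d_{\gamma_w,n}\in M$ for all $n<\omega$.

Each element of $M$ demands only countably many further elements, so these conditions define a strong club.

Let $S$ be the set of $N\prec H$ of size less than $\kappa$ that contain the matrix $\langle D^i_\beta:i<\omega,\ \beta<\lambda^+\rangle$ as an element. This set is cofinal in $[H]^{<\kappa}$. By hypothesis, there is $M\in\mathcal Y_\lambda$ satisfying the three conditions such that $(M,x)$ is almost guessed by $S$. Fix $\delta<\lambda^+$ with $M\cap\lambda^+\subseteq\delta$.

**Step 3: some $d_{\delta,n}$ is $(\kappa,M)$-approximated.** Otherwise, for each $n$ choose $z_n\in M\cap[x]^{<\kappa}$ on which $d_{\delta,n}$ agrees with no element of $M$. The set $\bigcup_n c(z_n)$ is a countable subset of $M$, and it is included in $\mathcal P\in M$. Internal unboundedness gives $w\in M$ that includes it and has $|w|<\lambda$. Thus $z_n\subseteq\omega\times X_w$ for every $n$.

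Since $\gamma_w<\delta$, equation (1) gives an $n$ such that $d_{\delta,n}$ and $d_{\gamma_w,n}$ agree on $\omega\times X_w$. As $d_{\gamma_w,n}\in M$, this contradicts the choice of $z_n$.

**Step 4: using the guess.** Fix $n$ such that $d_{\delta,n}$ is approximated. There are $N\in S$ and $e\in N$ with $x\in N\subseteq M$ and $e\cap N=d_{\delta,n}\cap N$. Both $\lambda$ and $\lambda^+$ lie in $N$, being definable from $x$. For $i\ge n$, put
$$E_i=\{\alpha<\lambda^+:(i,\alpha)\in e\}.$$
Then $E_i\in N$ and $E_i\cap N=D^i_\delta\cap N$. By (D1), the sets $E_i$ cover $N\cap\lambda^+$, so by elementarity they cover $\lambda^+$. Fix $k\ge n$ with $|E_k|=\lambda^+$.

We claim that every $X\in[E_k]^{<\lambda}$ is included in some $D^i_\gamma$. All such $X$ belong to $H$, so by elementarity it suffices to consider $X\in N$. By Lemma 3 and elementarity, some $\gamma\in N$ is stable for $X$. For large $i$,
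$$X\cap N\ \subseteq\ X\cap D^k_\delta\ \subseteq\ X\cap D^i_\delta\ \subseteq\ D^i_\gamma.$$
Thus $X\setminus D^i_\gamma$ is an element of $N$ that is disjoint from $N$. By elementarity it is empty, which proves the claim.

Take $E\subseteq E_k$ of size $\lambda$. The sets $E\cap D^i_\gamma$ form a cofinal subfamily of $[E]^{<\lambda}$ of size at most $\lambda^+$. This proves $\mathrm{Cov}(\lambda)$.

## 5. Uncountable cofinality

Assume $\theta>\omega$. For each $i<\theta$, let $\{P^i_\xi:\xi<\lambda_i^+\}$ witness $\mathrm{Cov}(\lambda_i)$. For $k<\theta$ and $\beta<\lambda^+$, put
$$Y^k_\beta=\bigcup\bigl\{P^i_\xi: i<\theta,\ \xi\in D^k_\beta\cap\lambda_i^+,\ |P^i_\xi|\le\lambda_k\bigr\}.$$
This is a subset of $\lambda$ of size at most $\lambda_k$. We show that every $X\in[\lambda]^{<\lambda}$ is included in some $Y^k_\beta$.

Let $T$ be the club of limit ordinals $i<\theta$ with $\lambda_i>|X|$. For $i\in T$, choose $h(i)<\lambda_i^+$ with $X\cap\lambda_i\subseteq P^i_{h(i)}$, and choose a surjection $\pi_i:\lambda_i\to h(i)+1$. For $k<\theta$, the set
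$$W_k=\bigcup\{\pi_i[\lambda_k]:i\in T,\ i>k\}$$
has size at most $\lambda_k$. By Lemma 3, and since $\theta<\lambda^+$, a single $\beta<\lambda^+$ is stable for every $W_k$.

Let $i\in T$. Either $h(i)\in D^i_\beta$, or $m^i_\beta\le h(i)$ and so $m^i_\beta\in\pi_i[\lambda_i]$. Also $|P^i_{h(i)}|<\lambda_i$. By continuity at $i$, there is therefore $k<i$ such that $|P^i_{h(i)}|\le\lambda_k$ and
$$h(i)\in D^k_\beta\qquad\text{or}\qquad m^i_\beta\in\pi_i[\lambda_k]\subseteq W_k.\tag{3}$$
By Fodor's lemma, one $k$ works for unboundedly many $i\in T$.

For large $i$, stability gives $W_k\cap D^i_{\beta+1}\subseteq D^i_\beta$, so (D4) gives $m^i_\beta\notin W_k$. Hence the first alternative in (3) holds for unboundedly many of these $i$. For each of them,
$$X\cap\lambda_i\subseteq P^i_{h(i)}\subseteq Y^k_\beta.$$
Thus $X\subseteq Y^k_\beta$, and $\mathrm{Cov}(\lambda)$ holds.

This completes the induction and proves Theorem 1 and Theorem A. ∎
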